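# Prescribed $Q$-curvature with conical singularities of arbitrary orders: existence, degree, and the topology of sublevels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prescribed $Q$-curvature equation on a closed manifold of any even dimension, with conical singularities of arbitrary orders $\alpha_j>-1$ and nonresonant total curvature. We show that the low sublevels of the energy have the weak homotopy type of a weighted barycenter space joined with a sphere, and we compute the Leray–Schauder degree. For positive orders, we prove existence on every manifold that is not an integral homology sphere. This removes the retraction hypothesis of Jevnikar, Sire and Yang. For orders of arbitrary signs on such manifolds, we prove existence outside an explicit set of parameters, on which the barycenter space is contractible.

## 1. Introduction

### 1.1. The problem

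Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n\ge2$, with critical GJMS operator $P$ and $Q$-curvature $Q_g$. We assume throughout that $\ker P=\mathbb R$. Let $\nu$ be the number of negative eigenvalues of $P$, counted with multiplicity.

Fix $\Sigma=\{q_1,\dots,q_N\}\subset M$ and orders $-1<\alpha_1\le\dots\le\alpha_N$. Put $\gamma_n=(n-1)!\,|S^n|$. The metric $e^{2v}g$ has these conical singularities and a prescribed smooth curvature $Q>0$ when

$$Pv+Q_g=Qe^{nv}-\frac{\gamma_n}{2}\sum_j\alpha_j\delta_{q_j}.\tag{1}$$

Set $\mathcal L=P/(n\gamma_n)$. Its Green function is smooth off the diagonal. Near the diagonal it equals $-2n\log d(x,y)$ plus a Lipschitz function [N, Lemma 2.1]. We study

$$\mathcal Lu=\rho\Big(\frac{he^u}{\int_M he^u}-\frac1{|M|}\Big),\qquad \int_Mu=0,\qquad h=e^f\prod_j d(\cdot,q_j)^{n\alpha_j},\tag{2}$$

where $f$ is Lipschitz and $\rho>0$.

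Equation (1) is the case

$$\rho=\frac1{\gamma_n}\int_MQ_g+\frac12\sum_j\alpha_j.\tag{3}$$

Indeed, solve $Pv_0=\gamma_n\rho/|M|-Q_g-\frac{\gamma_n}2\sum\alpha_j\delta_{q_j}$, and take $h=Qe^{nv_0}$ and $v=v_0+u/n+\text{const}$.

Let $\mathcal H$ be the space of mean-zero functions in $H^{n/2}(M)$, with $\|u\|^2=\int u\,|\mathcal L|u$. Split $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ according to the sign of $\mathcal L$. The solutions of (2) are the critical points of

$$J(u)=\tfrac12\|u_+\|^2-\tfrac12\|u_-\|^2-\rho\,\Phi(u),\qquad \Phi(u)=\log\int_Mhe^u .$$

Put $\beta(q_j)=\beta_j=1+\alpha_j$, and $\beta(x)=1$ for $x\notin\Sigma$. For finite $S\subset M$ and $I\subset\{1,\dots,N\}$, write $\beta(S)=\sum_{x\in S}\beta(x)$ and $\beta_I=\sum_{j\in I}\beta_j$. We always assume the nonresonance condition

$$\rho\notin\Gamma:=\{k+\beta_I:\ k\in\mathbb N_0,\ I\subset\{1,\dots,N\}\}.$$

The *weighted barycenter space* is

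$$\mathcal B_\rho=\{\sigma\text{ a finitely supported probability measure on }M:\ \beta(\operatorname{supp}\sigma)<\rho\},$$

with the weak topology. It need not be compact when some $\alpha_j>0$.

### 1.2. Previous results

The smooth supercritical problem was solved by Djadli–Malchiodi [DM] and Ndiaye [N]. Fang–Ma [FM] treated the subcritical conic problem in dimension four. The best supercritical conic results I know are the following.

* **Positive orders, all even $n$.** Jevnikar–Sire–Yang [JSY] prove existence and a multiplicity bound when $M$ retracts onto a closed submanifold of $M\setminus\Sigma$ of dimension between $1$ and $n-1$.
* **Negative orders, $n=4$.** Ahmedou–Wu–Zhang [AWZ1] compute the degree and prove existence when $\widetilde H_*(\mathcal B_\rho;\mathbb F_2)\neq0$. In [AWZ2] they treat resonant values and describe the low sublevels there.
* **Surfaces.** Chen–Lin [CL] compute the degree for all orders. Variational existence results for positive orders appear in [BDM, MR, BM]. For negative orders, Carlotto–Malchiodi [CM] introduced $\mathcal B_\rho$, and Carlotto [C] determined when it is contractible.

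Kallel [K] computed the compactly supported Euler characteristic of $\mathcal B_\rho$.

For the related Dirichlet problem for the $n$-Laplacian, [ATW] determines the homotopy type of low sublevels for nonpositive orders, and [AHWZ] computes the degree for all orders. The latter paper leaves the homotopy type for positive orders open. The difficulty is that concentration *at* such a conical point costs more than concentration arbitrarily *near* it.

### 1.3. New results

We use the conventions $S^{-1}=\emptyset$ and $\widetilde H_{-1}(\emptyset;\mathbb F)=\mathbb F$. All four theorems hold for every even $n$ and all orders $\alpha_j>-1$.

**Theorem 1 (sublevels).** *For all large $L$, the set $\{J<-L\}$ is weakly homotopy equivalent to the join $\mathcal B_\rho*S^{\nu-1}$.*

For $\chi\in\mathbb Z$ and $t>0$, let $\mathfrak d_\chi(t)$ be the sum of the coefficients of the powers $x^\gamma$ with $\gamma<t$ in

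$$(1-x)^{\chi-N}\prod_{j=1}^N(1-x^{\beta_j}).$$

**Theorem 2 (degree).** *For all large $R$,*
$$\deg(\nabla J,\{\|u\|<R\},0)=(-1)^\nu\,\mathfrak d_{\chi(M)}(\rho).$$

Following [CM, C], call $\rho$ *stable* if $\alpha_1<0$ and every finite set $S$, possibly empty, with $\beta(S)<\rho$ also satisfies $\beta(S\cup\{q_1\})<\rho$.

**Theorem 3 (existence).** *Suppose that $M$ is not an integral homology sphere, or that at least two of the $\beta_j$ exceed $\rho$.*

1. *If $\rho$ is not stable, then $\widetilde H_*(\mathcal B_\rho;\mathbb F)\ne0$ for some field $\mathbb F$, and (2) has a solution.*
2. *If $\rho$ is stable, then $\mathcal B_\rho$ is contractible.*

*In particular, suppose that $M$ is not an integral homology sphere, that all $\alpha_j\ge0$, and that the number (3) is positive and not in $\Gamma$. Then (1) is solvable for every smooth $Q>0$.*

**Theorem 4 (multiplicity).** *If all solutions of (2) are nondegenerate, their number is at least $\dim\widetilde H_*(\mathcal B_\rho;\mathbb F)$, for every field $\mathbb F$. If $M$ is orientable, then*
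$$\dim\widetilde H_*(\mathcal B_\rho;\mathbb Q)\ \ge\sum_{0\le k<\rho}m_k\,|\mathfrak d_2(\rho-k)|,\qquad \sum_k m_kx^k=\frac{(1+x)^{b_{\rm ev}}}{(1-x)^{b_{\rm odd}}}.$$
*Here $b_{\rm ev}$ and $b_{\rm odd}$ are the sums of the Betti numbers $b_i(M)$, $0<i<n$, over even and odd $i$.*

The retraction assumed in [JSY] forces $H_i(M;\mathbb F_2)\ne0$ for some $0<i<n$, so Theorem 3 contains their existence theorem. Their barycenter space is a retract of $\mathcal B_\rho$, so Theorem 4 contains their multiplicity theorem. Theorem 2 extends the formulas of [CL, AWZ1] to all orders and all even dimensions. For general positive or mixed orders, Theorem 1 appears to be new even on surfaces.

**Example.** The cohomology ring of $\mathbb{CP}^2$ rules out a retraction as in [JSY]. For the Fubini–Study metric, $\ker P=\mathbb R$ and (3) reads $\rho=\frac34+\frac12\sum\alpha_j$. Hence (1) is solvable for every $Q>0$, every set of conical points and all positive integer orders.

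Spheres must be excluded from the last assertion of Theorem 3: $S^2$ has no metric of curvature one with a single conical point of order $\alpha\in(0,1)$ [T]. Theorems 1, 2 and 4 do apply to homology spheres. We make no claim about solvability for resonant or stable $\rho$.

**Method.** We compare a low sublevel with a union of convex sets indexed by small balls in $M$. We then identify the nerve of this cover by a combinatorial argument about clusters of points. No classification of singular bubbles is needed.

Below, "equivalence" means weak homotopy equivalence. We repeatedly use the *two-out-of-six property*: given $A\to B\to C\to D$, if $A\to C$ and $B\to D$ are equivalences, then all three maps are.

## 2. Compactness and Morse theory

We have $\mathcal H\subset W^{1,n}$ and $h\in L^p$ for some $p>1$. By Trudinger's inequality, $\Phi$ is smooth and bounded on bounded sets, and $\nabla\Phi$ is a compact map.

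Let $G$ denote both the inverse of $\mathcal L$ on $\mathcal H_+$, extended by zero on $\mathbb R\oplus\mathcal H_-$, and its symmetric kernel. This kernel differs from the Green function by a smooth function.

We need the compactness theorem of [JSY] with varying parameters, so we include a proof. It uses the familiar symmetrized form of the Pohozaev identity.

**Proposition 2.1.** *Let $u_i\in\mathcal H$ satisfy $u_i=G\mu_i+f_i$, where $\mu_i=\rho_ihe^{u_i}/\int he^{u_i}$. Assume that $\rho_i\to\rho_\infty\in(0,\infty)\setminus\Gamma$ and that $f_i$ is bounded in $C^1$. Then $u_i$ is bounded in $L^\infty$.*

*Proof.* Pass to a subsequence with $\mu_i\rightharpoonup\mu$. Since $G$ is bounded below, $u_i\ge-C$. Thus $c_i=\rho_i/\int he^{u_i}$ is bounded.

*Step 1: $\mu(\{p\})\in\{0,\beta(p)\}$ for every $p\in M$.* Write $B_\delta=B(p,\delta)$ and $d_p=d(p,\cdot)$. Let
$$X=\eta(d_p/\delta)\,\nabla(d_p^2/2),$$
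where the cutoff $\eta$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Integrating $\operatorname{div}(\mu_iX)$ gives

$$\int\big(\operatorname{div}X+X\cdot\nabla\log h+X\cdot\nabla f_i\big)\,d\mu_i+\frac12\iint W\,d\mu_i\,d\mu_i=0,$$

where $W(x,y)=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$. To justify this, note that each $u_i$ is bounded and is $C^1$ off $\Sigma$. For fixed $i$ we also have $\int|\nabla_xG|\,d\mu_i(y)=O(1/d_p(x))$ near $p$. So the integrals converge absolutely, and the boundary term on $\partial B_r$ is $O(r^{n\beta(p)})$.

Uniformly in $\delta$, we have $|X|\le C\delta$ and $|\nabla X|\le C$, and $\nabla X=\mathrm{Id}+O(\delta^2)$ on $B_\delta$. Hence the first integrand is bounded, is supported in $B_{2\delta}$, and equals $n\beta(p)+O(\delta)$ on $B_\delta$.

By the first variation of distance, $W$ is bounded and equals $-2n+O(\delta)$ on $B_\delta\times B_\delta$. Moreover, $W=O(\sqrt\delta)$ if either variable lies outside $B_{\sqrt\delta}$. Therefore

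$$|\beta(p)\mu_i(B_\delta)-\mu_i(B_\delta)^2|\le C\sqrt\delta+C\mu_i(\overline B_{\sqrt\delta}\setminus B_\delta).$$

Let $i\to\infty$ and then $\delta\to0$.

*Step 2: exponential integrability.* Suppose $p$ is not an atom, and let $1\le q<\infty$. Choose $r$ with $\mu_i(B_{2r})\le1/(4q)$ for large $i$. As in the Brezis–Merle estimate, Jensen's inequality gives, for $x\in B_r$,
$$e^{qu_i(x)}\le \frac{C}{\mu_i(B_{2r})}\int_{B_{2r}}d(x,y)^{-n/2}\,d\mu_i(y).$$
So $e^{u_i}$ is bounded in $L^q(B_r)$. Taking $q$ large, we see that $he^{u_i}$ is bounded in $L^{p_0}$, for some $p_0>1$, on compact sets containing no atom. If $\mu$ has no atoms, it follows that $u_i$ is bounded in $L^\infty$.

*Step 3: there are no atoms.* If $p$ is an atom, then
$$\liminf u_i\ge-2n\beta(p)\log d_p-C.$$
Fatou's lemma gives $\int he^{u_i}\to\infty$, so $c_i\to0$. By Step 2, $\mu$ is carried by its finitely many atoms. Step 1 then gives $\rho_\infty\in\Gamma$, a contradiction. ∎

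Fix $s_0\in(0,\frac12)$ such that $\rho/(1+s)\notin\Gamma$ for $|s|\le s_0$. Put $J_s=J+\frac s2\|u\|^2$, and let $E$ be either $\mathcal H$ or $\mathcal H_+$.

At a critical point of $J_s|_E$, the component $u_-$ is bounded in $C^1$, because $\mathcal H_-$ is a finite-dimensional space of smooth functions and $he^u/\int he^u$ has mass one. Proposition 2.1, with mass $\rho/(1+s)$, bounds these critical points in $L^\infty$, and hence in $\mathcal H$. So they all lie in a ball $\{\|u\|<R\}$. Since $\nabla J_s-(1+s)\mathrm{Id}$ is compact,

$$e(u):=\min_{|s|\le s_0}\|\nabla (J_s|_E)(u)\|$$

has a positive lower bound on each bounded subset of $\{\|u\|\ge R\}$.

The next two lemmas are versions of Lucia's deformation lemma [Lu] and Malchiodi's degree argument [M].

**Lemma 2.2.** *Let $0\le s\le s'<s_0$ and $L'\ge L$, with $L$ large. Then the inclusion $\{J_{s'}|_E<-L'\}\subset\{J_s|_E<-L\}$ is an equivalence.*

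*Proof.* For $\|u\|>R$, let $z$ be the point nearest to $0$ on the segment $\{\nabla (J_t|_E)(u):|t|\le s_0\}$. Then $dJ_t(-z/\|z\|)\le-e(u)$ for all such $t$. A partition of unity gives a locally Lipschitz field $Y$ with $\|Y\|\le1$ and $dJ_t(Y)\le-e/2$ for all $|t|\le s_0$.

For large $L$, both sublevels miss $\{\|u\|\le R+1\}$ and are forward invariant under $Y$. On each orbit starting in them, $J_{s'}$ decreases to $-\infty$. For bounded orbits this follows from the lower bound on $e$. For unbounded orbits it follows from $J_{s'}=J_{s_0}-\frac{s_0-s'}2\|u\|^2$. Thus the flow carries each compact subset of the larger sublevel into the smaller one. ∎

**Lemma 2.3.** *For large $L$, the space $H_*(\mathcal H,\{J<-L\};\mathbb F)$ is finite-dimensional, and its Euler characteristic is $\deg(\nabla J,\{\|u\|<R\},0)$. If $J$ has no degenerate critical point, its dimension is at most the number of critical points.*

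*Proof.* Take $E=\mathcal H$. Choose a smooth positive function $\varepsilon(u)$ of $\|u\|^2$ with $\varepsilon\le e$ on $\{\|u\|\ge R\}$. Define a Riemannian metric on $\mathcal H$ by
$$|v|_u^2=\varepsilon(u)^2\|v\|^2+\langle u,v\rangle^2.$$
It is complete, because $\frac12\|u\|^2$ is $1$-Lipschitz for it and it is equivalent to the flat metric on bounded sets.

If $|dJ(u)|_u<s_0$, then $\nabla J(u)=\varepsilon(u)a+bu$ with $\|a\|^2+b^2<s_0^2$. Hence $\|\nabla J_{-b}(u)\|<\varepsilon(u)$, which forces $\|u\|<R$. So Palais–Smale sequences for this metric are bounded, and therefore have convergent subsequences. Morse theory on complete Hilbert manifolds [P] now gives the last assertion.

In general, use the Sard–Smale theorem to choose a small regular value $v$ of $\nabla J$. Replace $J$ by $J-\zeta(u)\langle v,u\rangle$, where the radial cutoff $\zeta$ equals $1$ for $\|u\|\le R$ and $0$ for $\|u\|\ge R+1$. This preserves the Palais–Smale condition, the low sublevels and the degree. The new functional has finitely many critical points, all nondegenerate, of finite index, and inside $\{\|u\|<R\}$. Both the degree and the Euler characteristic equal $\sum(-1)^{\rm index}$. ∎

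Write $\Omega(s,L)=\{u\in\mathcal H_+:J_s(u)<-L\}$. As in [DM], the negative eigenspace contributes a join.

**Lemma 2.4.** *For large $L$, the set $\{J<-L\}$ is equivalent to $\Omega(0,L)*S^{\nu-1}$.*

*Proof.* Assume $\nu>0$. We have $dJ(u)[u_-]\le-\|u_-\|^2+C\|u_-\|$, which is at most $-1$ when $\|u_-\|\ge T$, for some $T$. Put $Z=\{\|u_-\|>T+1\}$. Flow along $u_-$, with a cutoff vanishing for $\|u_-\|\le T$ and equal to $1$ on $Z$. This shows that $\{J<-L\}$ is equivalent, by inclusion, to $A_L=\{J<-L\}\cup Z$.

Let $A'_L=(\Omega(0,L)\times\mathcal H_-)\cup Z$. Since $|J(u)-J(u_+)|\le C$ off $Z$,
$$A'_{L+3C}\subset A_{L+2C}\subset A'_{L+C}\subset A_L.$$
As a union of two open sets, $A'_L$ is the homotopy pushout of
$$\Omega(0,L)\leftarrow\Omega(0,L)\times S^{\nu-1}\to S^{\nu-1},$$
which is the join. Lemma 2.2 and two-out-of-six finish the proof. ∎

## 3. A criterion for being equivalent to $\mathcal B_\rho$

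Fix $r_0\in(0,1)$ so small that balls of radius at most $4r_0$ are strongly convex and $d(q_i,q_j)>10r_0$ for $i\neq j$. For a set $D$ of diameter less than $r_0$, put $w(D)=\beta_j$ if $q_j\in D$, and $w(D)=1$ if $D\cap\Sigma=\emptyset$.

Let $0<\theta<1$. A *$\theta$-system* is a nonempty finite family $\mathcal D$ of disjoint nonempty open sets such that

$$\operatorname{diam}D<\theta\min\Big\{r_0,\ \operatorname{dist}\big(D,(\Sigma\cup\textstyle\bigcup\mathcal D)\setminus D\big)\Big\}\qquad\text{for all }D\in\mathcal D.$$

It is *admissible* if $w(\mathcal D):=\sum_Dw(D)<\rho$, and *convex* if its members are geodesically convex. Write $\mathcal D\le\mathcal D'$ if each member of $\mathcal D$ lies in a member of $\mathcal D'$. A *centre* of a member $D$ is its conical point if it has one, and any point of $D$ otherwise.

A *space with supports* is a space $X$ with a nonempty finite set $\operatorname{supp}x\subset M$ for each $x\in X$, such that $\{x:\operatorname{supp}x\cap U\ne\emptyset\}$ is open whenever $U\subset M$ is open. Put
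$$X(\mathcal D)=\{x:\operatorname{supp}x\cap\textstyle\bigcup\mathcal D\neq\emptyset\}.$$

**Proposition 3.1.** *Let $X$ be a space with supports and $0<\theta\le\frac18$. Assume:*

* **(a)** *every support is covered by an admissible $\theta$-system;*
* **(b)** *$X(\mathcal D)$ is weakly contractible for every convex admissible $4\theta$-system $\mathcal D$.*

*Then $X$ is equivalent to $\mathcal B_\rho$. A support-preserving continuous map between two spaces satisfying (a) and (b) with the same $\theta$ is an equivalence.*

Covers indexed by disjoint unions of discs are borrowed from manifold calculus and factorization homology. We use two standard results.

* **Quillen's fibre lemma** [Q, Proposition 1.6]. An order-preserving map $\pi$ of posets is an equivalence if every fibre $\{p:\pi(p)\ge y\}$ is contractible.
* **The Seifert–van Kampen theorem** [L, Theorem A.3.1]. Let $p\mapsto U_p$ be an order-preserving family of open subsets of $X$. If $\{p:x\in U_p\}$ is contractible for every $x\in X$, then $\operatorname{hocolim}_pU_p\to X$ is an equivalence.

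*Proof.* Let $\mathcal P$ be the poset of admissible $\theta$-systems, and $\mathcal C\subset\mathcal P$ the subposet of convex ones. Let $\mathcal C'$ be the poset of convex admissible $4\theta$-systems. For any one of these posets $\mathcal Q$, write
$$X_{\mathcal Q}=\operatorname{hocolim}_{\mathcal D\in\mathcal Q}X(\mathcal D),\qquad \mathcal Q_S=\{\mathcal D\in\mathcal Q:S\subset\textstyle\bigcup\mathcal D\}.$$

For any space with supports we have:

$(*)$ *The map $X_{\mathcal Q}\to X$ is an equivalence if $\mathcal Q_S$ is contractible for every nonempty subset $S$ of a support.*

Indeed, $\mathcal D\mapsto\operatorname{supp}x\cap\bigcup\mathcal D$ maps $\{\mathcal D:x\in X(\mathcal D)\}$ to the contractible poset of nonempty subsets of $\operatorname{supp}x$. Its fibres are the posets $\mathcal Q_S$, so the two quoted results apply.

*Step 1: the space $\mathcal B_\rho$.* Let $\mathcal Q$ be $\mathcal C$ or $\mathcal C'$. If $\beta(S)<\rho$, sufficiently small equal balls about the points of $S$ form an element of $\mathcal Q_S$ below any finitely many given elements. So $\mathcal Q_S$ is downward directed, and hence contractible.

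Next, $\mathcal B_\rho(\mathcal D)$ is contractible for $\mathcal D\in\mathcal Q$. With $\psi=\operatorname{dist}(\cdot,M\setminus\bigcup\mathcal D)$, the homotopy

$$\sigma\mapsto\frac{(1-t+t\psi)\,\sigma}{\int(1-t+t\psi)\,d\sigma},\qquad 0\le t\le1,\tag{4}$$

removes the atoms outside $\bigcup\mathcal D$. Then contract each member geodesically to a centre, all reaching their centres at the same final time. Before that time, the weight of the support does not change. At that time, the measure lies in the simplex spanned by the centres, and this simplex is contained in $\mathcal B_\rho$.

By $(*)$, both $\mathcal C$ and $\mathcal C'$ are equivalent to $\mathcal B_\rho$, and the inclusion $\mathcal C\subset\mathcal C'$ is an equivalence.

*Step 2: if $S$ is finite and nonempty, and $\mathcal P_S\neq\emptyset$, then $\mathcal P_S$ is contractible.* Put $T=S\cup\Sigma$. Call a nonempty set $A\subset T$ a *cluster* if
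$$\operatorname{diam}A<\theta\min\{r_0,\operatorname{dist}(A,T\setminus A)\}.$$
Two clusters are disjoint or nested. Otherwise, points $z\in A\cap A'$, $x\in A\setminus A'$ and $y\in A'\setminus A$ would give $d(x,z)<\theta d(y,z)<\theta^2d(x,z)$.

A *cut* is a family of disjoint clusters that covers $S$ and whose members all meet $S$. Cuts are ordered and weighted like systems.

Given cuts $\mathcal A$ and $\mathcal A'$, the maximal members of $\mathcal A\cup\mathcal A'$ form a cut $\mathcal A\vee\mathcal A'$, which is their least upper bound. The minimal members form a cut $\mathcal A\wedge\mathcal A'$. A common member belongs to both new cuts, and any other member belongs to exactly one. Thus
$$w(\mathcal A\vee\mathcal A')+w(\mathcal A\wedge\mathcal A')=w(\mathcal A)+w(\mathcal A').$$

The rule $\mathcal D\mapsto\{D\cap T:D\in\mathcal D,\ D\cap S\ne\emptyset\}$ is an order-preserving map from $\mathcal P_S$ to the poset of cuts of weight less than $\rho$. In particular, that poset is nonempty.

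Let $\mathcal A_0$ be a cut of least weight. The identity above gives $w(\mathcal A\vee\mathcal A_0)\le w(\mathcal A)$. Hence the relations $\mathcal A\le\mathcal A\vee\mathcal A_0\ge\mathcal A_0$ contract the poset of cuts of weight less than $\rho$.

The fibre above such a cut $\mathcal A$ is downward directed, as one sees from the systems of $\eta$-neighbourhoods of its members, with $\eta$ small. Quillen's lemma completes this step.

*Step 3: convex hulls.* The convex hull of a member $D$ of a $\theta$-system is open, since it is obtained by repeatedly adding geodesic segments with endpoints in an open set. It lies in $\overline B(x,\operatorname{diam}D)$ for every $x\in D$. So taking hulls at most doubles diameters, multiplies the relevant distances by at least $1-2\theta$, and preserves weights.

This gives an order-preserving map $\mathcal P\to\mathcal C'$ that enlarges each system and restricts to the inclusion on $\mathcal C$. We obtain maps
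$$X_{\mathcal C}\to X_{\mathcal P}\to X_{\mathcal C'}\to X.$$
By (b), $X_{\mathcal C}\simeq\mathcal C$ and $X_{\mathcal C'}\simeq\mathcal C'$. So $X_{\mathcal C}\to X_{\mathcal C'}$ is an equivalence by Step 1. By (a), Step 2 and $(*)$, the map $X_{\mathcal P}\to X$ is an equivalence.

Two-out-of-six now gives equivalences $X\leftarrow X_{\mathcal C'}\to\mathcal C'\simeq\mathcal B_\rho$. They are natural for support-preserving maps. ∎

## 4. Proof of Theorem 1

### 4.1. Replacing the integral by a supremum

Let $\mathcal V$ be the set of pairs $a=(x_a,r_a)\in M\times(0,r_0]$ such that either $x_a\in\Sigma$ or $r_a\le d(x_a,\Sigma)$. Define

$$\kappa(a,b)=-\log\big(r_a+r_b+d(x_a,x_b)\big),$$
$$\phi(a)=-\beta(x_a)\log r_a-\sum_{q_j\ne x_a}\alpha_j\log d(x_a,q_j).$$

Uniformly on $\mathcal V$,

$$\phi(a)=-\log r_a-\sum_j\alpha_j\log\big(r_a+d(x_a,q_j)\big)+O(1).\tag{5}$$

Let $u_a$ be the mean of $u$ over $B(x_a,r_a)$. Define $g_a\in\mathcal H_+$ by $\langle g_a,u\rangle=u_a$ for all $u\in\mathcal H_+$.

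The mean of $\log d(\cdot,y)$ over $B(x,r)$ is $\log(r+d(x,y))+O(1)$. Averaging $G$ over two balls, the larger one first, therefore gives

$$\langle g_a,g_b\rangle=2n\,\kappa(a,b)+O(1).\tag{6}$$

**Lemma 4.1.** *Let $\Theta(u)=\sup_{a\in\mathcal V}\,(u_a-n\phi(a))$. Then*
$$\Theta(u)-C\le\Phi(u)\le\Theta(u)+C\|u\|+C.$$

*Proof.* The lower bound follows from Jensen's inequality on $B(x_a,r_a)$ and (5).

For the upper bound, let $r(x)$ be the largest $r\le r_0/2$ with $\int_{B(x,r)}|\nabla u|^n\le1$. Besicovitch's theorem gives a cover of $M$ by such balls with bounded overlap. Each ball has radius $r_0/2$ or carries energy exactly $1$. So there are at most $C(1+\|u\|^n)$ of them.

On such a ball $B=B(x,r)$, Hölder's inequality and the scale-invariant Trudinger inequality give
$$\int_Bhe^u\le Ce^{u_B}|B|\Big(\frac1{|B|}\int_Bh^p\Big)^{1/p}\le Ce^{u_B}r^n\prod_j(r+d(x,q_j))^{n\alpha_j}.$$
Here $u_B$ is the mean over $B$, and $p>1$ is fixed with $p\alpha_j>-1$ for all $j$.

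If $(x,r)\in\mathcal V$, the right side is at most $Ce^{\Theta(u)}$. Otherwise $d(x,q_j)<r$ for some $j$. In that case take $a=(q_j,2r)$. Poincaré's inequality gives $|u_B-u_a|\le C\|u\|$, so the right side is at most $Ce^{\Theta(u)+C\|u\|}$. Summing over the cover proves the lemma. ∎

### 4.2. A simplicial complex

Let $\tau$ lie in the same component of $(0,\infty)\setminus\Gamma$ as $\rho$. A system is then admissible exactly when its weight is less than $\tau$. For a finitely supported probability vector $t$ on $\mathcal V$, put
$$\mathcal E_\tau(t)=\tau\sum_{a,b}t_at_b\,\kappa(a,b)-\sum_at_a\phi(a).$$

Let $K(\tau,L)$ be the simplicial complex whose simplices are the finite sets $S\subset\mathcal V$ such that $\mathcal E_\tau(t)>L$ for **every** probability vector $t$ on $S$. Its realization, with the CW topology, is a space with supports: $\operatorname{supp}t=\{x_a:t_a>0\}$.

**Lemma 4.2.** *If $\theta$ is small enough, then $K(\tau,L)$ satisfies (b) for every $L$.*

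*Proof.* Let $\mathcal D$ be a convex admissible $4\theta$-system. The set $K(\tau,L)(\mathcal D)$ deformation retracts onto the subcomplex $K'$ induced on the vertices with $x_a\in\bigcup\mathcal D$.

Choose a centre $p_D$ in each member. For $a\in\mathcal V$ with $x_a\in D$, and for $s\ge0$, define
$$a(s)=\Big(\exp_{p_D}\big(e^{-s/w(D)}\exp_{p_D}^{-1}x_a\big),\ e^{-s/w(D)}r_a\Big).$$
These rates correspond to the scaling of the test functions in [CM].

The point $x_{a(s)}$ stays in $D$ and moves with speed at most $C\operatorname{diam}D$. So its distance to a conical point outside $D$, or to a moving point in another member, has logarithmic derivative $O(\theta)$. Inside $D$, the Hessian of $\frac12d(p_D,\cdot)^2$ is $g+O(\theta^2)$.

For small $\theta$, the ratios $r_{a(s)}/d(x_{a(s)},q_j)$ with $q_j\ne x_a$ are therefore nonincreasing. Hence $a(s)\in\mathcal V$. For almost every $s$ we also obtain

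$$\frac d{ds}\phi(a(s))=1+O(\theta),$$
$$\frac d{ds}\kappa(a(s),b(s))\ge\begin{cases}1/w(D)-C\theta&\text{if }x_a,x_b\text{ lie in the same member }D,\\-C\theta&\text{otherwise.}\end{cases}$$

The constants do not depend on $\mathcal D$ or $\theta$.

Transport any probability vector $t$ on these pairs along the deformation, and let $t_D$ be its mass in $D$. By Cauchy–Schwarz,

$$\frac d{ds}\mathcal E_\tau\ge\tau\sum_D\frac{t_D^2}{w(D)}-1-C\theta\ge\frac{\tau}{w(\mathcal D)}-1-C\theta\ge c>0.\tag{7}$$

The last inequality holds for small $\theta$, because $\Gamma\cap[0,\tau)$ is finite. In particular, $K'$ is nonempty.

Let $Z\subset K'$ be a finite subcomplex. By (7), $a\mapsto a(s)$ is a simplicial map $Z\to K'$ for every $s\ge0$. The defining inequalities are strict, so the maps for nearby values of $s$ are contiguous. Hence all these maps are homotopic. For large $s$, (7) shows that the images of all vertices of $Z$ span a single simplex. So the inclusion of $Z$ is null-homotopic, and $K'$ is weakly contractible. ∎

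**Lemma 4.3.** *Given $\theta$, the complex $K(\tau,L)$ satisfies (a) for all large $L$.*

*Proof.* Otherwise there are simplices $S_i$ of $K(\tau,L_i)$, with $L_i\to\infty$, such that no admissible $\theta$-system covers $Z_i=\{x_a:a\in S_i\}$. Pass to a subsequence with $Z_i\to Z$ in the Hausdorff metric.

For each $p\in Z$ we construct a number $c(p)>0$ and measures $\mu_i^p$ of mass $c(p)$ on $S_i$. They will be carried by vertices with $x_a\to p$ and will satisfy

$$\sum_b\mu_i^p(b)\,\kappa(a,b)\le\phi(a)+O(1)\qquad\text{whenever }\mu_i^p(a)>0.\tag{8}$$

There are three cases. Only finitely many extractions of subsequences are needed.

*Case 1: $p\notin\Sigma$.* Put $c(p)=1$ and use a unit mass at one vertex with $x_a\to p$. Both $\kappa(a,a)$ and $\phi(a)$ equal $-\log r_a+O(1)$.

*Case 2: $p=q_j$, and $q_j\in Z_i$ along a subsequence.* Pass to that subsequence. Put $c(p)=\beta_j$ and place this mass at a vertex with $x_a=q_j$. Then (8) is immediate.

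*Case 3: $p=q_j$, and $q_j\notin Z_i$ for large $i$.* Take the largest $l\le\lceil\beta_j\rceil$ for which, along a subsequence, there are points $x_i^1,\dots,x_i^l\in Z_i$ tending to $q_j$ with
$$\liminf_i\frac{d(x_i^k,x_i^{k'})}{d(x_i^k,q_j)+d(x_i^{k'},q_j)}>0\qquad(k\neq k').$$
Pass to that subsequence. Put $c=c(p)=\min\{l,\beta_j\}$, and place mass $c/l\le1$ at one vertex over each $x_i^k$. For such a vertex $a$, let $d=d(x_a,q_j)\ge r_a$. Up to $O(1)$, the left side of (8) is at most
$$c\log\frac1d+\frac cl\log\frac d{r_a}\ \le\ \beta_j\log\frac1d+\log\frac d{r_a}=\phi(a)+O(1).$$

Now suppose that finitely many points of $Z$ have $\bar c:=\sum c(p)\ge\tau$. Put $t_i=\bar c^{-1}\sum\mu_i^p$. The kernel $\kappa$ is bounded below, and it is bounded between vertices attached to different points $p$. So (8) gives
$$L_i<\mathcal E_\tau(t_i)\le\mathcal E_{\bar c}(t_i)+O(1)\le O(1),$$
which is impossible. Since $c(p)\ge\min_M\beta>0$, the set $Z$ is finite, and $\sum_{p\in Z}c(p)<\tau$.

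We now cover $Z_i$. If $c(p)=\beta(p)$, cover the part of $Z_i$ near $p$ by one ball centred at $p$, with radius tending to zero.

Otherwise we are in Case 3 with $c(p)=l<\beta_j$. By maximality of $l$, the part of $Z_i$ near $q_j$ is covered by the $l$ balls
$$B\big(x_i^k,\ \eta_i\,d(x_i^k,q_j)\big)$$
for some $\eta_i\to0$.

For large $i$, all these balls form a $\theta$-system of weight $\sum c(p)<\tau$ that covers $Z_i$. This is a contradiction. ∎

By Proposition 3.1, $K(\tau,L)\simeq\mathcal B_\rho$ for large $L$. Moreover, for two fixed values of $\tau$ and large levels, any inclusion between these complexes is an equivalence.

### 4.3. Comparison with the sublevels

For $0\le s<s_0$, consider the convex functions on $\mathcal H_+$
$$F_a(u)=\tfrac{1+s}2\|u\|^2-\rho\langle g_a,u\rangle+n\rho\,\phi(a).$$
Let $U(s,L)$ be the union of the open convex sets $\{F_a<-L\}$, $a\in\mathcal V$, and let $\mathcal N(s,L)$ be the nerve of this cover. The nerve theorem gives homotopy equivalences $U(s,L)\simeq\mathcal N(s,L)$. They commute up to homotopy with the inclusions obtained by decreasing $s$ and $L$.

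Put $\tau=\rho/(1+s)$. For finite $S\subset\mathcal V$, the minimax theorem and (6) give
$$\min_u\max_{a\in S}F_a(u)=\max_t\min_u\sum_at_aF_a(u)=-n\rho\min_t\mathcal E_\tau(t)+O(1).$$
Here $t$ ranges over probability vectors on $S$, and the error is independent of $S$. Hence

$$K\big(\tau,\tfrac L{n\rho}+C\big)\subset\mathcal N(s,L)\subset K\big(\tau,\tfrac L{n\rho}-C\big).\tag{9}$$

Let $s_1=s_0/2$. Lemma 4.1 and Young's inequality give

$$U(s,L+C)\subset\Omega(s,L),\qquad\Omega(s_1,L+C)\subset U(0,L).\tag{10}$$

Choose $L_0,L_1,L_2,L_3$ successively large. From (9), (10) and the nerve equivalences we obtain maps
$$K\big(\tfrac{\rho}{1+s_1},L_3\big)\to\Omega(s_1,L_2)\to K(\rho,L_1)\to\Omega(0,L_0).$$
Both composites of two consecutive maps are homotopic to inclusions. The first is an equivalence by §4.2, and the second by Lemma 2.2. Therefore $\Omega(0,L_0)\simeq K(\rho,L_1)\simeq\mathcal B_\rho$. Lemma 2.4 now proves Theorem 1. ∎

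In particular,

$$H_q(\mathcal H,\{J<-L\};\mathbb F)\cong\widetilde H_{q-\nu-1}(\mathcal B_\rho;\mathbb F).\tag{11}$$

By Lemma 2.3, equation (2) has a solution whenever $\widetilde H_*(\mathcal B_\rho;\mathbb F)\ne0$. The first assertion of Theorem 4 also follows.

## 5. The homology of $\mathcal B_\rho$

### 5.1. A cellular model

Choose $\delta>0$ with $2\delta\cdot32^{\lceil\rho\rceil}<r_0$. Put $O_j=\overline B(q_j,\delta)\setminus\{q_j\}$ and $O_I=\bigcup_{j\in I}O_j$. For finite $S\subset M\setminus\Sigma$, define
$$\omega(S)=\min_I\big(\beta_I+\#(S\setminus O_I)\big).$$
This number does not increase on passing to subsets, or under maps that send each $O_j$ into itself.

Let $Y$ be the set of finitely supported probability measures $\sigma$ on $M\setminus\Sigma$ with $\omega(\operatorname{supp}\sigma)<\rho$. Give the subset with at most $k$ atoms the weak topology, and give $Y$ the direct limit topology.

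**Lemma 5.1.** *$Y$ is equivalent to $\mathcal B_\rho$.*

*Proof.* We apply Proposition 3.1 with $\theta=1/8$.

For (a), let $I$ attain $\omega(S)<\rho$, and put $R_i=2\delta\cdot32^i$. Fewer than $\rho$ points of $S$ lie outside $O_I$. So for each $j\in I$, some annulus $\{R_i\le d(\cdot,q_j)<R_{i+1}\}$ with $0\le i<\lceil\rho\rceil$ misses $S$. Take the corresponding balls $B(q_j,R_i)$, together with very small balls about the points of $S$ not yet covered. They form a $\theta$-system of weight at most $\omega(S)$.

For (b), first apply (4). Then deform the members of $\mathcal D$ as follows.

* Shrink a member containing $q_j$ radially, by a fixed positive factor, into $B(q_j,\delta)$.
* Contract every other member geodesically to one of its points. Choose this point in $O_j$ if the member meets $O_j$.

By convexity, points of $O_j$ stay in $O_j$, so $\omega$ does not increase. Every finite subset of the final image of $\bigcup\mathcal D\setminus\Sigma$ has $\omega\le w(\mathcal D)<\rho$. A linear homotopy to a Dirac mass in that image completes the contraction. ∎

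Let $M_0=M\setminus\bigcup_jB(q_j,\delta)$. Radial projection deformation retracts $Y$ onto the subspace $Y_0$ of measures supported in $M_0$.

Triangulate $M_0$ and order its vertices. This gives a finite simplicial set $X$, with disjoint simplicial subsets $X^j$ for the boundary spheres. We now follow Dold's approach to symmetric products [D].

Fix a field $\mathbb F$. Consider the simplicial vector spaces
$$V=\mathbb F[X],\qquad V^j=\mathbb F[X^j],\qquad V^I=\bigoplus_{j\in I}V^j.$$
Form the exterior algebra $\Lambda V$ in each simplicial degree. Give it the Koszul differential, which is the graded derivation sending every simplex to $1$. Write $\operatorname{Tot}$ for the total complex after normalizing in the simplicial direction. The shuffle product makes $\operatorname{Tot}\Lambda V$ a differential graded algebra, with differential $\partial$.

For $0<t\le\rho$, define

$$A_t(V)=\operatorname{Tot}\Big(\sum_{k+\beta_I<t}\Lambda^kV\wedge\Lambda V^I\Big).\tag{12}$$

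A monomial $\xi_1\wedge\dots\wedge\xi_k$ has *type* $(a_0,\dots,a_N)$ if $a_j$ of its factors lie in $X^j$, for $j\ge1$, and $a_0$ lie in no $X^j$. Its *weight* is
$$a_0+\sum_{j\ge1}\min\{a_j,\beta_j\}.$$
The nondegenerate monomials of weight less than $t$, taken up to order, form a basis of $A_t(V)$.

**Lemma 5.2.** $H_q(A_\rho(V))\cong\widetilde H_{q-1}(\mathcal B_\rho;\mathbb F)$.

*Proof.* Geometric realization commutes with finite products. So a measure on $M_0$ with exactly $k$ atoms can be written, uniquely up to order, as $\sum t_i\delta_{\xi_i(s)}$. Here $(\xi_1,\dots,\xi_k)$ is a nondegenerate $p$-simplex of $X^{\times k}$ with distinct entries, and $(s,t)$ is interior to $\Delta^p\times\Delta^{k-1}$. The value of $\omega$ on its support is the weight of $\xi_1\wedge\dots\wedge\xi_k$.

These cells make $Y_0$ a CW complex. The faces of $\Delta^p$ give the simplicial differential, and the faces of $\Delta^{k-1}$ give the Koszul differential. A face with repeated entries or a common degeneracy maps into cells of lower dimension and contributes zero. Finally, the monomial $1$ supplies the augmentation. Now apply Lemma 5.1. ∎

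The same cells give a fact that we will use several times. Let $(X',X'')$ be a pair of finite simplicial sets, and put $Z=|X'|\setminus|X''|$. The normalized complex of $\Lambda^k(\mathbb F[X']/\mathbb F[X''])$, with its simplicial grading, is the cellular Borel–Moore complex of the space of $k$-point subsets of $Z$, with coefficients twisted by the sign of permutations. Consequently:

* **(F1)** It is finite-dimensional, with Euler characteristic $\binom{e}k$, where $e=\chi(X',X'')$. Indeed, the ordered configuration space has compactly supported Euler characteristic $e(e-1)\cdots(e-k+1)$.
* **(F2)** If $Z$ is a nonempty oriented $i$-manifold with $i\ge1$, the complex vanishes above degree $ki$. If also $i$ is odd or $\operatorname{char}\mathbb F=2$, it has a nonzero fundamental class in degree $ki$. Indeed, the sign system is then the orientation system.

### 5.2. Proof of Theorem 2

The differential never increases $a_0$. Its terms that preserve $a_0$ never increase any $a_j$. Filter $A_t(V)$ first by $a_0$ and then by weight. These filtrations are finite.

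Each graded piece is a finite direct sum of total complexes of tensor products, with the following factors.

* One factor is $\Lambda^k(V/\bigoplus_jV^j)$, of weight $k$. By (F1), its Euler characteristic in the total grading is $(-1)^k\binom{\chi(M)-N}k$.
* For each $j$, one factor is either $\Lambda^aV^j$ with $0\le a<\beta_j$, of weight $a$, or $\Lambda V^j/\Lambda^{<\beta_j}V^j$, of weight $\beta_j$.

Since $n$ is even, $\chi(S^{n-1})=0$. By (F1), $\Lambda^aV^j$ has Euler characteristic $1$ for $a=0$ and $0$ otherwise. The Koszul complex $\Lambda V^j$ is acyclic in each simplicial degree. Hence $\operatorname{Tot}(\Lambda V^j/\Lambda^{<\beta_j}V^j)$ has finite-dimensional homology, with Euler characteristic $-1$.

By the Eilenberg–Zilber and Künneth theorems, Euler characteristics multiply. Their generating series by weight is therefore $(1-x)^{\chi(M)-N}\prod_j(1-x^{\beta_j})$. This gives

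$$\chi(A_t(V))=\mathfrak d_{\chi(M)}(t)\qquad(0<t\le\rho).\tag{13}$$

Theorem 2 follows from (11), (13), and Lemmas 2.3 and 5.2. ∎

### 5.3. Splitting off the homology of the manifold

Put $M_\rho=M\setminus\{q_j:\beta_j>\rho\}$ and $X^*=\bigcup_{\beta_j<\rho}X^j$. Up to homotopy, $M_\rho$ is obtained from $M_0$ by filling the spheres of $X^*$ with balls. So for $0<i<n$, the map $H_i(X)\to H_i(X,X^*)$ factors as
$$H_i(X)\twoheadrightarrow H_i(M_\rho)\hookrightarrow H_i(X,X^*).$$

Choose any linearly independent homogeneous classes in $\bigoplus_{0<i<n}H_i(M_\rho;\mathbb F)$. By this factorization, they have representing cycles in $X$ and dual cocycles that vanish on $X^*$. The normalized complex of $V$ is the direct sum of the span of these cycles and the common kernel of these cocycles.

The Dold–Kan correspondence gives a splitting
$$V=W\oplus V',\qquad V^j\subset V'\ \text{ whenever }\beta_j<\rho.$$
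Here $W$ has one summand $\mathbb F[\Delta^i]/\mathbb F[\partial\Delta^i]$ for each chosen class of degree $i$. Since these degrees are positive, the Koszul differential vanishes on $W$.

Only indices with $\beta_j<\rho$ occur in (12), so that formula also defines $A_t(V')$. Expanding $\Lambda^k(W\oplus V')$ and applying the Eilenberg–Zilber and Künneth theorems gives

$$H_*(A_t(V))\cong\bigoplus_{0\le k<t}H_*(\operatorname{Tot}\Lambda^kW)\otimes H_*(A_{t-k}(V')).\tag{14}$$

*End of the proof of Theorem 4.* Let $M$ be orientable and $\mathbb F=\mathbb Q$. Choose classes that lift a basis of $\bigoplus_{0<i<n}H_i(M)$.

In characteristic zero, the homology of $\Lambda^kW$ is the graded $k$-th exterior power of the homology of $W$. It therefore has dimension $m_k$. The Euler characteristics of the complexes $\operatorname{Tot}\Lambda^kW$ have generating series
$$(1-x)^{b_{\rm ev}-b_{\rm odd}}=(1-x)^{\chi(M)-2}.$$
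By induction on $\lceil t\rceil$, equations (13) and (14) give $\chi(A_t(V'))=\mathfrak d_2(t)$. Taking dimensions in (14) proves the stated bound. ∎

### 5.4. A nonzero class

**Lemma 5.3.** *Suppose that $\rho$ is not stable. Then there is an integer $k$, with $0\le k<\rho$, such that $H_*(A_{\rho-k}(V'))\ne0$ for every field and every splitting as in §5.3.*

*Proof.* If there are no negative orders, take $k=\lfloor\rho\rfloor$. Then $A_{\rho-k}(V')=\mathbb F$.

Now assume $\beta_1<1$. Since $\rho$ is not stable, there are $k\in\mathbb N_0$ and $I\subset\{2,\dots,N\}$ with
$$0<\epsilon:=\rho-k-\beta_I<\beta_1.$$
Choose such a pair with $I$ minimal, and put $t=\rho-k=\beta_I+\epsilon$. If $I=\emptyset$, then again $A_t(V')=\mathbb F$. So assume $I\ne\emptyset$.

For $j\in I$, write $\beta_j=l_j+\vartheta_j$ with $l_j=\lfloor\beta_j\rfloor$. Apply minimality and nonresonance to the pairs $(k+l_j,I\setminus\{j\})$ and $(k+l_j+1,I\setminus\{j\})$. This gives

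$$\beta_1<\epsilon+\vartheta_j<1\qquad(j\in I).\tag{15}$$

In particular, $\vartheta_j>0$.

*A quotient complex.* Call a monomial *special* if $a_j>l_j$ for every $j\in I$ and all other entries of its type vanish. Special monomials have weight $\beta_I<t$.

Suppose that a monomial of weight less than $t$ has a special term in its boundary. We claim that it is itself special. A boundary term can only delete a factor or move interior factors into the boundary spheres. Hence
$$a_0\ge\sum_{j\in I}(l_j+1-a_j)_+.$$
If $a_j\le l_j$ for some $j\in I$, the weight is then at least $\beta_I+1-\vartheta_j$, which exceeds $t$ by (15). So $a_j>l_j$ for all $j\in I$. Any factor outside $\bigcup_{j\in I}X^j$ would raise the weight to at least $\beta_I+\beta_1>t$. This proves the claim.

Projection onto the special monomials is therefore a chain map
$$\pi:A_t(V)\to\operatorname{Tot}\bigotimes_{j\in I}\big(\Lambda V^j/\Lambda^{\le l_j}V^j\big).$$

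*A cycle detected by $\pi$.* Since $n-1$ is odd, (F2) gives a fundamental cycle $z_j$ of $\Lambda^{l_j}V^j$, in simplicial degree $l_j(n-1)$. Take $z_j=1$ if $l_j=0$.

The Koszul differential of $z_j$ vanishes, by the dimension bound in (F2). Also, $z_j$ lies in the top degree of $\operatorname{Tot}\Lambda^{\le l_j}V^j$. So it represents a nonzero class there.

Let $e_j$ be a vertex of $X^j$. Then $\partial e_j=1$ and $\partial(e_jz_j)=z_j$. Thus $e_jz_j$ is a cycle in $\operatorname{Tot}(\Lambda V^j/\Lambda^{\le l_j}V^j)$. Its class is nonzero, because the connecting homomorphism sends it to $[z_j]$.

In $\operatorname{Tot}\Lambda V$, consider the cycle
$$c=\partial\Big(e_1\prod_{j\in I}e_jz_j\Big)=\prod_{j\in I}e_jz_j+\sum_{j\in I}\pm\,e_1z_j\prod_{i\in I\setminus\{j\}}e_iz_i.$$
Its monomials have weights $\beta_I$ or $\beta_I+\beta_1-\vartheta_j$, all less than $t$ by (15). They involve only spheres with $\beta_j<\rho$. Hence $c\in A_t(V')$.

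Finally, $\pi(c)=\prod_{j\in I}e_jz_j$ is nonzero in homology, by the Eilenberg–Zilber and Künneth theorems. So $c$ is not a boundary in $A_t(V)$, and hence not in $A_t(V')$. ∎

### 5.5. Proof of Theorem 3

If $\rho$ is stable, the homotopy $\sigma\mapsto(1-s)\sigma+s\delta_{q_1}$ contracts $\mathcal B_\rho$.

Assume that $\rho$ is not stable. We claim that $H_i(M_\rho;\mathbb F)\ne0$ for some field $\mathbb F$ and some $0<i<n$, where either $i$ is odd or $\operatorname{char}\mathbb F=2$.

If at least two of the $\beta_j$ exceed $\rho$, then $H_{n-1}(M_\rho;\mathbb F_2)\neq0$, and the claim holds.

Otherwise $M$ is not an integral homology sphere. Since $H_i(M_\rho)\to H_i(M)$ is onto for $i<n$, it suffices to prove the claim for $M$. If $M$ has nonzero mod $2$ homology in a degree $0<i<n$, we are done. If not, then $M$ is orientable and $\chi(M)=2$. By universal coefficients, $M$ has nonzero mod $p$ homology in such a degree, for some prime $p$. The alternating sum of these intermediate mod $p$ Betti numbers is $\chi(M)-2=0$. So one of them is nonzero in an odd degree. This proves the claim.

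Use one such class in §5.3, so that $W=\mathbb F[\Delta^i]/\mathbb F[\partial\Delta^i]$. By (F2), $H_*(\operatorname{Tot}\Lambda^kW)\ne0$ for every $k\ge0$. Lemma 5.3 and (14) give $H_*(A_\rho(V))\ne0$. By Lemma 5.2, $\widetilde H_*(\mathcal B_\rho;\mathbb F)\ne0$. Finally, (11) and Lemma 2.3 give a solution of (2). ∎
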